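\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title{Deterministic Quantitative Group Testing with Capped Feedback:\\ Removing the Polylogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Quantitative Group Testing with cap $\alpha$, a hidden set $K\subseteq[n]$ of at most $k$ elements must be recovered from non-adaptive queries, and a query $Q$ returns $\min\{|Q\cap K|,\alpha\}$. Kowalski and Pajak determined the number of queries up to polylogarithmic factors. We give deterministic polynomial-time algorithms that construct and decode
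$O((k/\alpha)^2\log n+k\log n/\log k)$ queries, for all $n,k,\alpha$. For $k\le n^{1-\ep}$ this meets the information-theoretic bound as soon as $\alpha\ge\sqrt{k\log k}$. For $n^\ep\le k\le\sqrt n$ the construction uses $O(k^2/\alpha^2+k)$ queries, which is optimal for every cap. We also give an existential upper bound, with polynomial-time decoding, and a lower bound. They agree up to a constant factor whenever $k\ge n^\ep$ or $\alpha\ge\sqrt{k\log k}$. Elsewhere they differ by at most the factor that is open for classical superimposed codes.
\end{abstract}

\section{Introduction}

Group Testing, which goes back to Dorfman~\cite{Dor}, asks for a sequence of queries that identifies any hidden set $K$ of at most $k$ elements from a universe of size $n$. Each query is a set $Q$, and its answer, or \emph{feedback}, depends only on $Q\cap K$. In the classical model the feedback says whether this intersection is empty. In the quantitative model, also called coin weighing, it is the size of the intersection.

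Kowalski and Pajak~\cite{KP} studied the range between these two models through the \emph{capped feedback}
\[
\cF_\alpha(Q\cap K)=\min\{|Q\cap K|,\alpha\}.
\]
Their main theorem is a polynomial-time construction, with polynomial-time decoding, of
\[
O\left(\min\left\{(k/\alpha)^2\log^3 n,\ (n/\alpha)\polylog n\right\}+k\polylog n\right)
\]
non-adaptive queries. They asked whether sequences of optimal length can be constructed in polynomial time, and whether the polylogarithmic gaps between the existential bounds can be narrowed. We answer the first question positively in a wide range of parameters. We close the gaps, up to a factor that is already open for $\alpha=1$.

\subsection{Our results}

Throughout the paper we write
\[
d=\frac k\alpha,\qquad
I=\frac{k\log(2n/k)}{\log(2\alpha)},\qquad
\Gamma=d^2\min\left\{\log n,\ \Big(\frac{\log n}{\log 2d}\Big)^2\right\}.
\]
Here $I$ is the information-theoretic bound, and $\Gamma$ is the length of the standard explicit designs for \emph{classical} Group Testing with $d$ hidden elements~\cite{KS,PR}. We fix a constant $\ep\in(0,1/2]$, on which hidden constants may depend. Table~\ref{tab} compares the old and new bounds.

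\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Kowalski and Pajak~\cite{KP} & This paper\\\midrule
Constructive & $O(d^2\log^3n+k\polylog n)$ & $O\big(\Gamma+k\frac{\log n}{\log k}\big)$, Thm~\ref{thm:main}(a)\\[3pt]
Constructive & $O\big((\frac n\alpha+k)\polylog n\big)$ & $O\big(\frac n\alpha\polylog n+k\frac{\log n}{\log k}\big)$, Thm~\ref{thm:main}(b)\\[3pt]
Existential & $O\big(\min\{n,(\frac n\alpha+k)\log n\}\big)$ & $O\big(\min\{\Gamma,\frac n\alpha\}+I\big)$, Thm~\ref{thm:exist}\\[3pt]
Lower bound & $\Omega\big(\min\{d^2,\frac n\alpha\}+k\frac{\log(n/k)}{\log\alpha}\big)$ & $\Omega\big(\min\{d^2\frac{\log n}{\log 2d},\frac n\alpha\}+I\big)$, Thm~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Number of queries under $\cF_\alpha$. Theorem~\ref{thm:main}(b) assumes $k\le n^{1-\ep}$ or $\alpha\ge k^\ep$. Our other bounds hold for all parameters.}
\label{tab}
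\end{table}

\paragraph{Main result -- Polynomial-time construction and decoding.}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, in time $\poly(n)$, constructs $m$ non-adaptive queries solving Group Testing under $\cF_\alpha$, with either of the following guarantees.
\begin{enumerate}
\item[(a)] For all $n,k,\alpha$,
\[
m=O\left(\frac{k^2}{\alpha^2}\min\left\{\log n,\ \frac{\log^2 n}{\log^2(2k/\alpha)}\right\}+\frac{k\log n}{\log k}\right),
\]
and every element occurs in $O((d+k^\ep)\log n)$ queries.
\item[(b)] If $k\le n^{1-\ep}$ or $\alpha\ge k^\ep$, then $m=O\big(\frac n\alpha\polylog n+\frac{k\log n}{\log k}\big)$.
\end{enumerate}
In both cases a deterministic algorithm recovers $K$ in time $\poly(k,\log n)$, given random access to the feedback and to tables computed during the construction.
\end{theorem}

Two requirements have to be met together. A typical query must convey $\Omega(\log k)$ bits, and the decoder must work although the adversary can drive many queries to the cap. Our queries let the decoder compute syndromes of an algebraic code over a field of size $k^{\Theta(1)}$, at a cost of $O(1)$ queries per syndrome. Each syndrome is a linear combination of the values of a multivariate polynomial, with the query results as coefficients. A query at the cap hides the coefficient of one point. The decoder therefore uses only multiples of a polynomial that vanishes at all these points. This recovers $K$ outside the zeros of that polynomial, and the zeros form a short list which selectors then resolve.

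\paragraph{Lower bound.}
The next bound adapts the standard argument for superimposed codes. Bounds of this form are known in related models (see Section~\ref{sec:related}). We include a short proof that covers all parameters.

\begin{theorem}\label{thm:lower}
Every non-adaptive solution under $\cF_\alpha$ has
$\Omega\big(\min\{d^2\log n/\log 2d,\ n/\alpha\}+I\big)$ queries.
\end{theorem}

\paragraph{Existential result.}

\begin{theorem}\label{thm:exist}
For all $n,k,\alpha$ there is a sequence of $O(\min\{\Gamma,n/\alpha\}+I)$ queries that solves Group Testing under $\cF_\alpha$. Given a description of its structure, it can be decoded deterministically in time $\poly(n)$.
\end{theorem}

The only non-explicit ingredient of this theorem is a lossless expander with the parameters of a random graph. Together the three theorems give the following.

\begin{corollary}\label{cor}
Let $m^*$ be the least number of queries that solves Group Testing under $\cF_\alpha$.
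\begin{enumerate}
\item[(i)] If $\alpha\ge\sqrt{k\log k}$, then $m^*=\Theta(I)$.
\item[(ii)] If $k\ge n^\ep$, then $m^*=\Theta(\min\{k^2/\alpha^2,n/\alpha\}+I)$ for every $\alpha$.
\item[(iii)] Let $k\le n^{1-\ep}$. If $\alpha\ge\sqrt{k\log k}$, or if $n^\ep\le k\le\sqrt{n\alpha}$, then the explicit construction of Theorem~\ref{thm:main}(a) uses $O(m^*)$ queries.
\end{enumerate}
\end{corollary}

We do not obtain an optimal explicit construction for all parameters. Section~\ref{sec:future} lists what remains.

\paragraph{Document structure.}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} fixes the model. Section~\ref{sec:poly} states our tools and derives Theorem~\ref{thm:main} from them. Two applications follow in Section~\ref{sec:app}, and the tools are constructed in Section~\ref{sec:tools}. Sections~\ref{sec:lower} and~\ref{sec:exist} contain the lower bound and the existential bound. Section~\ref{sec:future} discusses open directions.

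\section{Previous and related work}\label{sec:related}

For $\alpha=1$, the explicit designs of Kautz and Singleton~\cite{KS} and of Porat and Rothschild~\cite{PR} have length $O(k^2\log^2n/\log^2k)$ and $O(k^2\log n)$, respectively. For $n\ge k^3$, say, the best lower bound is $\Omega(k^2\log n/\log k)$~\cite{DR,Fur}.

For $\alpha=k$, Grebinski and Kucherov~\cite{GK} showed that $O(k\log(2n/k)/\log k)$ queries suffice, and Bshouty and Mazzawi~\cite{BM} proved a version over prime fields. Both proofs are probabilistic. Bshouty~\cite{Bsh} reached the same bound in polynomial time with adaptive queries. Parity checks of binary BCH codes give an explicit non-adaptive solution with $O(k\log n)$ queries, but these queries are dense and exceed a small cap. The idea of packing many counts into one weighing goes back to Lindstr\"om~\cite{Lin} and his contemporaries.

For intermediate caps, the closest work is~\cite{KP}. We use its notion of selection under interference, and the last stage of our construction plays the role of its strong selector. Klonowski, Kowalski and Pajak~\cite{KKP} proved existential bounds for other feedbacks of capacity $\alpha$. They obtained $O((k+k^2/\alpha)\log(n/k))$ queries for parity. For $\alpha>18\log k$ they obtained $O(\min\{n/\alpha,d^2\log n\})$ queries when the feedback reveals the whole intersection. Theorem~\ref{thm:exist} shows that counting alone achieves the latter bound, up to the unavoidable term $I$. Lower bounds of the type in Theorem~\ref{thm:lower} appear in work of De Bonis and Vaccaro on generalized superimposed codes and conflict resolution~\cite{DV,DB}.

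Our algebraic tools build on several known ideas. Correlated powers come from Parvaresh--Vardy codes and their use in expanders~\cite{PV,GUV}. Replacing one evaluation over an extension field by a few evaluations over a subfield is the idea of Bhargava, Ghosh, Kumar and Mohapatra~\cite{BGKM} for multipoint evaluation. Interpolation on curves with many points is due to Chudnovsky and Chudnovsky~\cite{CC}, and our search for a locator follows the basic decoder for algebraic-geometric codes~\cite{SV}. The expander in Theorem~\ref{thm:exp} uses the two-level evaluation of Ta-Shma and Umans~\cite{TU}. Its analysis is a Vandermonde version of the determinant argument that Cohen, Doron and Goldgraber~\cite{CDG} give for rank condensers. The voting step in Section~\ref{sec:exist} is standard in sparse recovery~\cite{IR}. The main new component is the sieve of Theorem~\ref{thm:sieve}.

\section{The model and the problem}\label{sec:model}

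The universe is $[n]=\{1,\dots,n\}$, and the integers $n,k,\alpha$ satisfy $2\le k\le n$ and $1\le\alpha\le k$. Logarithms are binary. Queries $Q_1,\dots,Q_m\subseteq[n]$ \emph{solve Group Testing under $\cF_\alpha$} if the vectors $(\cF_\alpha(Q_i\cap K))_{i\le m}$ are distinct for distinct sets $K$ of size at most $k$. A construction is \emph{explicit} if it is deterministic and runs in time $\poly(n)$.

A query is \emph{jammed} if its feedback is $\alpha$. A query that is not jammed returns the exact count. If every element occurs in at most $w$ queries of some family, then at most $kw/\alpha=dw$ of these queries are jammed.

A \emph{layer} is a partition of $[n]$, and its parts are called \emph{cells}. In particular, at most $d$ cells of a layer contain $\alpha$ or more elements of $K$.

\section{Polynomial-time constructions and decoding}\label{sec:poly}

\subsection{Combinatorial tools}

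\paragraph{Parameters.}
Let $\kappa_0$ be a sufficiently large constant depending on $\ep$, and put
\[
v=\lceil10/\ep\rceil,\qquad \kappa=\max\{k,\ \lceil d^{1/(1-\ep)}\rceil,\ \kappa_0\}.
\]
The first two tools assume $\kappa\le n$. Choose a prime $p$ with $p^{v+2}\le\kappa\le(2p)^{v+2}$, and let $C=\lceil\log n/\log p\rceil$. The choice of $\kappa_0$ lets us assume that $p$ is large in terms of $v$. We have $C\ge v+2$ and $C=O(\log n/\log\kappa)$. Since $p^{10}\le\kappa^\ep$ and $d\le\kappa^{1-\ep}$, we also have
\begin{equation}\label{eq:d}
d=O(p^{v-8}).
\end{equation}

\paragraph{Sieve under jamming.}
A sieve recovers the hidden set outside a short list. The list depends on the feedback and is known to the decoder.

\begin{theorem}\label{thm:sieve}
There is an explicit family of $O(\kappa C)$ queries, with every element in $O(p^5C)$ of them, that has the following property. For every $K$ with $|K|\le k$, one can compute from the feedback, in time $\poly(k,\log n)$, a set $L\subseteq[n]$ with $|L|=O(dp^5)$ together with the set $K\setminus L$.
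\end{theorem}

\paragraph{Layered expanders.}
A family of $D$ layers is an \emph{$(r,\eta)$-expander} if every set $U$ with $|U|\le r$ meets at least $(1-\eta)D|U|$ cells in total. Call a pair $(x,\text{layer})$ with $x\in U$ \emph{isolated} if the cell of $x$ in that layer contains no other element of $U$. If $a$ pairs are isolated, then $U$ meets at most $a+(D|U|-a)/2$ cells. Hence
\begin{equation}\label{eq:iso}
\text{at most $2\eta D|U|$ of the $D|U|$ pairs are not isolated.}
\end{equation}

\begin{theorem}\label{thm:exp}
For every $1\le r\le p^{v-1}$ there is an explicit $(r,1/4)$-expander with $O(p^3C)$ layers and $O(rp)$ cells in each layer.
\end{theorem}

Theorems~\ref{thm:sieve} and~\ref{thm:exp} are proved in Section~\ref{sec:tools}.

\paragraph{Selectors.}
The remaining two tools come from known constructions.

\begin{lemma}\label{lem:code}
There is an explicit family of $D=O(d\log n)$ layers, with $O(\Gamma)$ cells in total, that has the following property. Let $|U|\le16d$, $|K|\le k$ and $x\in[n]$. Then in more than half of the layers the cell of $x$ contains no element of $U\setminus\{x\}$ and fewer than $\alpha$ elements of $K\setminus\{x\}$.
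\end{lemma}

\begin{proof}
Take a code with $n$ words of length $D$ in which any two words agree in at most $D/(40d)$ positions. Each position defines a layer, with one cell for each symbol. The first condition fails in at most $16d\cdot D/(40d)$ layers. The second fails in at most $(k/\alpha)\cdot D/(40d)$ layers. The sum is $17D/40<D/2$.

Porat and Rothschild~\cite{PR} construct linear codes meeting the Gilbert--Varshamov bound, in time polynomial in the length and the number of words. With a prime alphabet size $\Theta(d)$ that is at least $80d$, this gives the required code with $D=O(d\log n)$, and so $O(d^2\log n)$ cells.

Alternatively, let $t=\lceil\log n/\log2d\rceil$. Take a prime $D=\Theta(dt)$ with $D\ge40dt$, and use the Reed--Solomon code of polynomials of degree less than $t$ over $\F_D$. This gives $O(d^2t^2)$ cells. We use the better of the two codes.
\end{proof}

\begin{fact}[{\cite[Theorem 4]{KP}} with no interfering set; see also~\cite{Ind}]\label{fact:sel}
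For every $\ell$ there is an explicit family of $\ell\polylog n$ sets, with every element in $\polylog n$ of them, that has the following property. If $|U|\le\ell$, then for all but at most $\ell/4$ elements $x\in U$ some set $S$ of the family has $S\cap U=\{x\}$.
\end{fact}

\subsection{Construction of queries, decoding and analysis}

\paragraph{Algorithm constructing queries.}
If $\kappa>n$, we query all singletons. Otherwise we concatenate three families.
\begin{enumerate}
\item The sieve of Theorem~\ref{thm:sieve}. Let $r=O(dp^5)$ be its bound on $|L|$. By~\eqref{eq:d}, $r\le p^{v-1}$.
\item All cells of the $(r,1/4)$-expander of Theorem~\ref{thm:exp}.
\item For part (a), all cells from Lemma~\ref{lem:code}. For part (b), the sets from Fact~\ref{fact:sel} for all powers of two $\ell<4d$, each cut into as few pieces of size at most $\alpha$ as possible.
\end{enumerate}

\paragraph{Decoding algorithm.}
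The decoder keeps a set $U$ of undecided elements and knows $K\setminus U$. It starts with the set $U=L$ returned by the sieve. Following~\cite{KP}, say that a query $Q$ \emph{selects $x$ under interference} if
\[
Q\cap U=\{x\}\qquad\text{and}\qquad a:=|Q\cap(K\setminus U)|<\alpha .
\]
The decoder can test this condition. The feedback of such a query is $a+1$ if $x\in K$, and $a$ otherwise. So the decoder can decide $x$ and remove it from $U$. It repeats this step as long as possible, first with the second family and then with the third.

\begin{lemma}\label{lem:almost}
The first two families have $O(\kappa\log n/\log\kappa)$ queries. After they have been processed, $|U|\le2d$.
\end{lemma}

\begin{proof}
The sieve has $O(\kappa C)$ queries. The expander has $O(rp^4C)=O(dp^9C)$ cells, which is $O(\kappa C)$ by~\eqref{eq:d}.

Let $D$ be the number of layers, and suppose that no cell selects an element. As $|U|\le r$, property~\eqref{eq:iso} shows that at least $D|U|/2$ cells meet $U$ in exactly one element. Each of these cells contains at least $\alpha$ elements of $K$. There are at most $Dd$ such cells, so $|U|\le2d$.
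\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\kappa>n$, the $n$ singletons solve the problem, and $n=O(\kappa\log n/\log\kappa)$. So assume $\kappa\le n$, and let $U$ be nonempty with $|U|\le2d$.

In part (a), Lemma~\ref{lem:code} gives a cell that selects any chosen element of $U$. In part (b), take the power of two with $\ell/2<|U|\le\ell$. Some set from Fact~\ref{fact:sel} meets $U$ in a single element $x$. The piece containing $x$ has at most $\alpha-1$ other elements, so it selects $x$. Thus in both parts the decoder ends with $U=\emptyset$.

We now count queries. For part (a), we have $\kappa\le\max\{k,\lceil d^2\rceil,\kappa_0\}$, so
\[
\frac{\kappa\log n}{\log\kappa}=O\Big(\frac{k\log n}{\log k}+\frac{d^2\log n}{\log2d}\Big)=O\Big(\frac{k\log n}{\log k}+\Gamma\Big).
\]
The third family adds $O(\Gamma)$ queries. An element occurs in $O(p^5C+d\log n)$ queries, and $p^5\le\kappa^{\ep/2}=O(k^\ep)$.

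For part (b), if $\alpha\ge k^\ep$ then $d^{1/(1-\ep)}\le k$. If $k\le n^{1-\ep}$ then $d^{1/(1-\ep)}\le dn^\ep\le n/\alpha$. In both cases the first two families fit within the stated bound. Before cutting, the third family has $d\polylog n$ sets of total size $n\polylog n$. After cutting it has at most $(n/\alpha)\polylog n$ sets.

Finally, we store for each element the list of queries containing it. After the sieve, the decoder inspects only the lists of elements of $K\cup L$. These have total length $\poly(k,\log n)$.
\end{proof}

\section{Applications}\label{sec:app}

\paragraph{Parallel retrieval with small counters.}
In the retrieval scheme of~\cite{KP}, each query is served by an agent that counts matching records and stops at $\alpha$. With $\alpha=\lceil\sqrt{k\log k}\rceil$, Theorem~\ref{thm:main} reduces the number of agents from $k\polylog n$ to $O(k\log n/\log k)$. Together they send $O(k\log n)$ bits. For $k\le n^{1-\ep}$ both numbers are optimal up to a constant factor.

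\paragraph{Almost complete recovery with a smaller cap.}
A cap near $\sqrt k$ is needed only for the last few elements. For any cap $\alpha\ge k^\ep$, Lemma~\ref{lem:almost} gives $O(k\log n/\log k)$ explicit queries that decide all but $2k/\alpha$ elements of the universe. The decoder knows which elements remain undecided.

\section{Constructions of combinatorial tools}\label{sec:tools}

\subsection{Algebraic background}

Let $q=p^2$ and fix $\theta\in\F_q\setminus\F_p$. Let $\ell\ge1$ be least with $G:=p^\ell\ge C$, so that $C\le G<pC$. Let $F=\F_q(X_1,\dots,X_\ell)$ be level $\ell$ of the Garcia--Stichtenoth tower~\cite{GS}, defined by
\[
X_{i+1}^p+X_{i+1}=X_i^p/(X_i^{p-1}+1).
\]
It has genus $g\le G$. The function $X_1$ has a single pole $P_\infty$, which is rational, and there is a set $\cY$ of $N=(p-1)G$ further rational places.

Let $R$ be the ring of functions with no pole outside $P_\infty$. For $\phi\in R$ let $\deg\phi$ be its pole order, with $\deg0=-\infty$, and put $R_M=\{\phi\in R:\deg\phi\le M\}$. We write $\phi(P)$ for the residue of $\phi$ at a place $P\ne P_\infty$. When $C\le p$, the ring $R$ is simply $\F_q[X_1]$. The tower is needed only when $n$ is very large compared with $k$.

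We use the following standard facts~\cite{Sti}.
\begin{enumerate}
\item[(R1)] Degrees add under multiplication. The zeros of a nonzero $\phi\in R$, counted with multiplicities and degrees, total $\deg\phi$.
\item[(R2)] We have $\dim R_M\ge M+1-g$. Every integer that is at least $2g$ occurs as a degree. If two nonzero functions have the same degree, subtracting a scalar multiple of one from the other lowers the degree.
\item[(R3)] At distinct places other than $P_\infty$, of total degree $\Delta$, arbitrary residues can be prescribed by a function in $R_{\Delta+2g}$.
\item[(R4)] The number of places of degree $C$ is at least $(q^C-(2+7g)q^{C/2})/C$.
\end{enumerate}
Since $g<pC$ and $C\ge22$, the number in (R4) is at least $p^C\ge n$. We assign distinct places $P_x$ of degree $C$ to the elements $x\in[n]$.

Bases of $R_M$, products, residues, norms to $\F_q[X_1]$, and the places above a given irreducible polynomial in $X_1$ can be computed in time polynomial in $p$, $G$ and the degrees involved~\cite{Shum,Hess}. These computations are deterministic, since Berlekamp's factoring algorithm is polynomial in $p$ and the degree. As $q^C\le(pn)^2$, the places $P_x$ can be listed in time $\poly(n)$.

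We index the table of places by the irreducible polynomial in $X_1$ lying below each of them. At most $G$ places share an index. To find all $x$ with $\phi(P_x)=0$ for a nonzero $\phi$, we factor the norm of $\phi$ and test the places listed under its factors. This takes time $\poly(p,\log n,\deg\phi)$.

Finally, put $h=\lfloor p/(20v)\rfloor\ge2$, and note that $h=\Theta(p)$. For $0\le j<h^v$ with base-$h$ digits $j_0,\dots,j_{v-1}$, write
\[
Z^{[j]}=Z_0^{j_0}\cdots Z_{v-1}^{j_{v-1}} .
\]
Substituting $Z_i=\xi^{h^i}$ turns $Z^{[j]}$ into $\xi^j$.

\subsection{Polynomial-time construction of sieves}

A \emph{punctured line with center $z$} is a line through $z$ in an affine space over $\F_p$, with $z$ removed. We have $\sum_{t\in\F_p}t^j=0$ for $0\le j\le p-2$. So for every polynomial $B$ over $\F_q$ of total degree at most $p-2$, and every punctured line $\Lambda$ with center $z$,
\begin{equation}\label{eq:line}
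\sum_{z'\in\Lambda}B(z')=-B(z).
\end{equation}
This identity lets us replace field coefficients by sets.

\begin{lemma}\label{lem:sets}
Given $a\in\F_q^v$ and $\gamma\in\F_q$, one can compute in time $\poly(p)$ two sets $S_0,S_1\subseteq\F_p^v$, each of size at most $p^3$, such that
\[
\gamma B(a)=\sum_{z\in S_0}B(z)+\theta\sum_{z\in S_1}B(z)
\]
for every $B\in\F_q[Z_0,\dots,Z_{v-1}]$ of total degree at most $p-2$.
\end{lemma}

\begin{proof}
Write $a=a'+\theta a''$ with $a',a''\in\F_p^v$. Interpolate the polynomial $B(a'+Ta'')$ from its values on $\F_p$ and evaluate it at $T=\theta$. This gives integers $0\le\mu_{t,i}<p$, independent of $B$, with
\[
\gamma B(a)=-\sum_{t\in\F_p}(\mu_{t,0}+\theta\mu_{t,1})\,B(a'+ta'').
\]
To form $S_i$, choose for each $t$ exactly $\mu_{t,i}$ punctured lines with center $a'+ta''$, so that all chosen lines are pairwise disjoint, and take their union. This can be done greedily. Fewer than $p^3$ points are ever used, while each center has more than $p^3$ pairwise disjoint punctured lines. Now apply~\eqref{eq:line}.
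\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Put
\[
H=hG,\qquad M=3\kappa C,\qquad s=\lfloor 2M/(Hh^v)\rfloor+1 .
\]
Then $H\ge2g$ and $M\ge(k+1)C+2g$. Using $\kappa=O(p^{v+2})$ and $N=(p-1)G<p^2C$, we get
\begin{equation}\label{eq:sN}
sN\le\frac{6\kappa Cp}{h^{v+1}}+N=O(p^2C).
\end{equation}
By (R2) there is $\psi\in R$ of degree $H$. Let $\Psi=(\psi,\psi^h,\dots,\psi^{h^{v-1}})$ and $\omega=\psi^{h^v}$. Define the $\F_q$-linear functionals
\[
\tau_x(\phi)=\Tr_{\F_{q^C}/\F_q}\big(\phi(P_x)\big),\qquad \Phi(\phi)=\sum_{x\in K}\tau_x(\phi).
\]
The values of $\Phi$ are the syndromes that the decoder will compute.

\medskip\noindent\textsf{The queries.}
By (R3), for each $x$ there is a tuple $f_x\in(R_{3G})^v$ with $f_x(P_x)=\Psi(P_x)$. By (R1), evaluation on $\cY$ is injective on $R_{N-1}$. Hence, for each $x$ and each $0\le b<s$, there are $\gamma_{x,b,y}\in\F_q$ such that
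\begin{equation}\label{eq:interp}
\tau_x(\omega^b\phi)=\sum_{y\in\cY}\gamma_{x,b,y}\,\phi(y)\qquad\text{for all }\phi\in R_{N-1}.
\end{equation}
Apply Lemma~\ref{lem:sets} to the point $f_x(y)$ and the coefficient $\gamma_{x,b,y}$, and call the resulting sets $S_{x,b,y,0}$ and $S_{x,b,y,1}$. The queries are
\[
Q_{b,y,i,z}=\{x\in[n]:z\in S_{x,b,y,i}\},\qquad 0\le b<s,\ \ y\in\cY,\ \ i\in\{0,1\},\ \ z\in\F_p^v .
\]
By~\eqref{eq:sN} there are $2sNp^v=O(\kappa C)$ queries, and each element is in at most $2sNp^3=O(p^5C)$ of them. The whole construction takes time $\poly(n)$.

Call $A\in R[Z_0,\dots,Z_{v-1}]$ \emph{admissible} if its total degree is less than $2vh$ and its coefficients have degree less than $3H$. Let $A_y$ be the polynomial over $\F_q$ obtained by evaluating the coefficients of $A$ at $y$.

\medskip\noindent\textsf{Claim 1:} For every admissible $A$ and every $0\le b<s$,
\begin{equation}\label{eq:key}
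\Phi\big(\omega^bA(\Psi)\big)=\sum_{y,i,z}\theta^i\,|Q_{b,y,i,z}\cap K|\;A_y(z).
\end{equation}

The functions $A(\Psi)$ and $A(f_x)$ have the same residue at $P_x$. Moreover,
\[
\deg A(f_x)<3H+6vhG\le9vhG\le N .
\]
So~\eqref{eq:interp} gives $\tau_x(\omega^bA(\Psi))=\sum_y\gamma_{x,b,y}A_y(f_x(y))$. Since $2vh\le p-2$, Lemma~\ref{lem:sets} rewrites the term for $y$ as $\sum_i\theta^i\sum_{z\in S_{x,b,y,i}}A_y(z)$. Summing over $x\in K$ proves the claim. $\blacksquare$

\medskip\noindent\textsf{Removing the jammed queries.}
Let $J$ be the set of pairs $(y,z)$ for which some query $Q_{b,y,i,z}$ is jammed. The bound on occurrences gives $|J|=O(dp^5C)$. Put $\nu=\lfloor2|J|/H\rfloor+1$. Then $\nu=O(dp^4)$, so $\nu\le h^v$ by~\eqref{eq:d}.

Consider the polynomials $E=\sum_{j<\nu}e_jZ^{[j]}$ with $e_j\in R_{H-1}$. By (R2) they form a space of dimension at least $\nu(H-g)\ge\nu H/2>|J|$. The decoder can therefore find a nonzero such $E$ with
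\[
E_y(z)=0\qquad\text{for all }(y,z)\in J.
\]
Let $\lambda=E(\Psi)=\sum_{j<\nu}e_j\psi^j$. The nonzero terms of this sum have distinct degrees, because the $j$-th term has degree in $[jH,(j+1)H)$. Hence $\lambda\ne0$ and $\deg\lambda<\nu H$. The decoder outputs
\[
L=\{x:\lambda(P_x)=0\}.
\]
By (R1), $|L|\le\nu H/C\le(2|J|+H)/C=O(dp^5)$.

\medskip\noindent\textsf{Claim 2:} The decoder can compute $\Phi(\lambda\phi)$ for every $\phi\in R_{2M}$.

First, $\phi$ is a sum of terms $a\psi^j$ with $\deg a<2H$ and $j<sh^v$. This is clear if $\deg\phi<2H$. Otherwise write $\deg\phi=jH+\mu$ with $H\le\mu<2H$. Then $j\le2M/H<sh^v$. By (R2) there is a function $a$ of degree $\mu$ such that $\phi-a\psi^j$ has smaller degree, and we continue by induction.

It remains to treat one term $a\psi^j$. Write $j=bh^v+j'$ with $b<s$ and $j'<h^v$. The polynomial $A=aZ^{[j']}E$ is admissible, and $\omega^bA(\Psi)=\lambda a\psi^j$. Also $A_y(z)=0$ for all $(y,z)\in J$. So the right side of~\eqref{eq:key} involves only queries that are not jammed, and their exact counts are known. $\blacksquare$

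\medskip\noindent\textsf{Recovering $K\setminus L$.}
By Claim 2, the decoder can solve a linear system to obtain a basis of
\[
V=\{\sigma\in R_M:\ \Phi(\lambda\sigma\phi)=0\text{ for all }\phi\in R_M\}.
\]
By (R3), the residues of $\phi\in R_M$ at the places $P_x$, $x\in K$, can be chosen independently. The trace form is nondegenerate. Hence $\sigma\in V$ if and only if $\lambda(P_x)\sigma(P_x)=0$ for all $x\in K$. In other words, $V$ consists of the functions in $R_M$ that vanish at $P_x$ for all $x\in K\setminus L$.

For any $x\notin K\setminus L$, (R3) and $M\ge(k+1)C+2g$ give a function in $V$ that does not vanish at $P_x$. Thus $K\setminus L$ is exactly the set of $x$ for which $P_x$ is a common zero of $V$. The space $V$ is nonzero by (R2). The decoder finds the zeros of one nonzero member and tests them against the basis.

All degrees and dimensions above are at most $\poly(k,\log n)$, and so is the decoding time.
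\end{proof}

\subsection{Polynomial-time construction of layered expanders}

We use an elementary observation. Suppose a square matrix of functions has nonzero determinant, and its value at a rational point has corank $c$. Then the determinant vanishes there to order at least $c$. Indeed, invertible constant row operations make $c$ rows vanish at that point.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $w\ge1$ be least with $h^w\ge r$. Since $h^v\ge p^{v-1}$, we have $w\le v$. Hence $wh\le p/20$ and $p^w=O(rp)$.

Fix a place $P$ of degree $C$, and assign distinct residues $\xi_x$ at $P$ to the elements $x\in[n]$. By (R3), choose $f_x\in(R_{3G})^w$ with
\[
f_x(P)=(\xi_x,\xi_x^h,\dots,\xi_x^{h^{w-1}}).
\]
For $y\in\cY$ write $f_x(y)=a'_{x,y}+\theta a''_{x,y}$ with $a'_{x,y},a''_{x,y}\in\F_p^w$. The layers are indexed by pairs $(y,t)\in\cY\times\F_p$. In layer $(y,t)$, the element $x$ lies in the cell labelled $a'_{x,y}+ta''_{x,y}$. There are $Np=O(p^3C)$ layers, each with at most $p^w$ cells.

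Let $U$ have size $u\le r$. Consider the matrix $W=(f_x^{[j]})_{x\in U,\,0\le j<u}$ over $R$. At $P$ it reduces to the Vandermonde matrix $(\xi_x^j)$, so $\det W\ne0$. Writing $\rho_y=\rank W(y)$, the observation and (R1) give
\[
\sum_{y\in\cY}(u-\rho_y)\le\deg\det W\le3Gwh\,u\le uN/5 .
\]

Now fix $y$, and let $W_y(T)$ have entries $(a'_{x,y}+Ta''_{x,y})^{[j]}$. Then $W_y(\theta)=W(y)$, so $W_y(T)$ has a nonzero minor of order $\rho_y$. This minor has degree at most $wh\rho_y\le p\rho_y/20$ in $T$. Applying the observation to the corresponding submatrix gives
\[
\sum_{t\in\F_p}\rank W_y(t)\ge\tfrac{19}{20}\,p\rho_y .
\]
Row $x$ of $W_y(t)$ depends only on the cell of $x$ in layer $(y,t)$. So $U$ meets at least $\rank W_y(t)$ cells of that layer. In total it meets at least $\frac{19}{20}\cdot\frac45\,Npu>\frac34Npu$ cells.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
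Let $m$ queries solve the problem. There are at least $\max\{(n/k)^k,2^k\}\ge(2n/k)^{k/2}$ hidden sets, and each answer takes at most $2\alpha$ values. Hence $m\ge I/2$. If $d<2$ or $\alpha>n^{3/4}$, then $d^2\log n=O(I)$ and we are done. So assume $d\ge2$ and $\alpha\le n^{3/4}$. We may also assume that $n$ is large.

Put $w=2m/d$ and start with $K_0=\emptyset$. Call a query $Q$ \emph{open} if $|Q\cap K_0|<\alpha$. While some element outside $K_0$ lies in more than $w$ open queries, add it to $K_0$. Each step raises $\sum_Q\min\{|Q\cap K_0|,\alpha\}$ by more than $w$, and this sum never exceeds $m\alpha$. So the process stops with $|K_0|<m\alpha/w=k/2$.

Let $\ell=\lfloor d/2\rfloor\ge d/4$ and $t=\lceil w/\ell\rceil\le m$. Call a set of queries \emph{rare} if at most $\alpha$ elements belong to all of its members.

\medskip\noindent\textsf{Claim:} Every $x\notin K_0$ belongs to all members of some rare set of at most $t$ queries.

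Split the open queries containing $x$ into $\ell$ groups of size at most $t$, and suppose that no group is rare. For each group choose $\alpha$ elements other than $x$ that lie in all of its queries. Adding these elements to $K_0$ gives a set $K$ with $x\notin K$ and $|K|<k/2+\ell\alpha\le k$. Every query containing $x$ is jammed by $K$. So $K$ and $K\cup\{x\}$ have the same feedback, a contradiction. $\blacksquare$

\medskip
The claim gives $n/2\le\alpha\sum_{i\le t}\binom mi$. If $t=1$, then $m\ge n/(4\alpha)$. If $t\ge2$, then $4m/d^2\le t\le2w/\ell\le16m/d^2$, and so
\[
\log\frac n{2\alpha}\le t\log\frac{\mathrm em}{t}\le\frac{32m}{d^2}\log d .
\]
Since $\alpha\le n^{3/4}$, this gives $m=\Omega(d^2\log n/\log2d)$.
\end{proof}

\section{Existential upper bound}\label{sec:exist}

The parameters $p,v,\kappa,C$ of Section~\ref{sec:poly} are not used in this section.

\begin{lemma}\label{lem:random}
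Let $r\ge1$, and let the integers $B\ge2^{64}r$ and $D\ge64$ satisfy $(B/r)^{D/64}\ge4\mathrm en/r$. Then there is an $(r,1/32)$-expander with $D$ layers of at most $B$ cells each.
\end{lemma}

\begin{proof}
In each layer place every element independently in a uniformly random cell. Fix a set $U$ of size $s\le r$, and reveal its $Ds$ placements one by one. Each placement hits a cell already occupied by $U$ with conditional probability at most $s/B$. So $U$ fails to expand with probability at most
\[
2^{Ds}(s/B)^{Ds/32}\le(s/B)^{Ds/64}\le\big(s/(4\mathrm en)\big)^s .
\]
The last step uses the hypothesis together with $(r/s)^{D/64}\ge r/s$. There are at most $(\mathrm en/s)^s$ such sets, and $\sum_{s\ge1}4^{-s}<1$.
\end{proof}

The decoder keeps an approximation $K'$ of $K$, which is initially empty. Let $c=\mathbf 1_K-\mathbf 1_{K'}$, and write $c(S)=\sum_{x\in S}c_x$. Whenever a query $Q$ returns its exact count, the decoder knows $c(Q)$.

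\begin{lemma}\label{lem:half}
Let $r\ge1$ and $|K\triangle K'|\le r$. Suppose we have an estimate of $c(S)$ for every cell $S$ of a $(2r,1/32)$-expander, and that at most $r/16$ estimates are wrong in each layer. Then we can compute in polynomial time a set $K''$ with $|K\triangle K''|\le r/2$.
\end{lemma}

\begin{proof}
Let $D$ be the number of layers. Let $\hat c_x$ be the majority value among the estimates for the $D$ cells of $x$, or $0$ if there is no majority. Put $K''=\{x:\mathbf 1_{K'}(x)+\hat c_x=1\}$. It suffices to show that $\hat c_x\ne c_x$ for at most $r/2$ elements.

Suppose not, and let $E$ consist of $\lfloor r/2\rfloor+1\le r$ such elements. Put $U=E\cup(K\triangle K')$, so that $|U|\le2r$. Each $x\in E$ has at least $D/2$ layers in which its estimate differs from $c_x$. This gives more than $Dr/4$ pairs $(x,\text{layer})$.

By~\eqref{eq:iso}, at most $Dr/8$ of these pairs are not isolated in $U$. For an isolated pair, the true sum on the cell is $c_x$, so the estimate is wrong. Distinct isolated pairs have distinct cells, so there are at most $Dr/16$ of them. As $Dr/8+Dr/16<Dr/4$, this is a contradiction.
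\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For each $r=k,k/2,k/4,\dots$ with $r\ge16d$, Lemma~\ref{lem:random} gives a $(2r,1/32)$-expander with $O(\log(2n/r))$ layers of $O(r)$ cells. We apply Lemma~\ref{lem:half} at these scales in turn. At the end, $|K\triangle K'|<16d$. We first explain how the estimates are obtained. Let $\alpha_0$ be a sufficiently large absolute constant.

\medskip\noindent\textsf{Case 1:} $r<k/\sqrt\alpha$ or $\alpha<\alpha_0$.

We query every cell. At most $d\le r/16$ cells of a layer are jammed, as required. If $\alpha<\alpha_0$, all scales together cost $O(k\log(2n/k))=O(I)$ queries. Otherwise the scales of this case cost $O((k/\sqrt\alpha)\log(2n\sqrt\alpha/k))=O(I)$ queries.

\medskip\noindent\textsf{Case 2:} $r\ge k/\sqrt\alpha$ and $\alpha\ge\alpha_0$.

Take a prime $p$ with $\alpha^{1/8}/2\le p\le\alpha^{1/8}$, and let $t=\lfloor(\log p)/67\rfloor$. Then $t=\Theta(\log\alpha)$ and $p^2t\le\sqrt\alpha/32$.

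There are at most $2^t\binom{65t}t\le2^{66t}<p$ vectors in $\mathbb Z^t$ of $\ell_1$-norm at most $64t$, and $64t<p$. We choose $a_1,\dots,a_t\in\F_p$ greedily so that $\sum_ia_iu_i\ne0$ for every nonzero such vector $u$. This is possible because each $u$ forbids just one value of $a_i$, at its last nonzero coordinate $i$. Consequently, an integer vector $u$ of norm at most $32t$ is determined by $\sum_ia_iu_i\in\F_p$, and can be found by table lookup.

Divide the cells of a layer into \emph{groups} of $t$ cells, and the groups into \emph{blocks} of $\lfloor p/2\rfloor^2$ groups, padding with empty cells. Label the groups of a block by the points $y$ of the grid $\{0,\dots,\lfloor p/2\rfloor-1\}^2\subseteq\F_p^2$, and write $S_{y,1},\dots,S_{y,t}$ for the cells of group $y$.

Each block has $p^2$ queries $Q_z$, indexed by $z\in\F_p^2$. For the cell $S_{y,i}$, choose $(-a_i\bmod p)$ distinct punctured lines with center $y$, and put $S_{y,i}$ into $Q_z$ for every $z$ on these lines. By~\eqref{eq:line}, every polynomial $A$ of total degree at most $p-2$ satisfies
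\[
\sum_zA(z)\,c(Q_z)=\sum_yA(y)\sum_ia_i\,c(S_{y,i})\qquad\text{in }\F_p .
\]
The Lagrange polynomials of the grid have degree at most $p-2$. So if no query of the block is jammed, we learn $\sum_ia_ic(S_{y,i})$ for each of its groups. This determines the cell sums of every group that contains at most $32t$ elements of $K\triangle K'$.

The groups with more such elements have at most $r/32$ cells in a layer. At most $d$ blocks of a layer have a jammed query, and they have at most $dp^2t\le k/(32\sqrt\alpha)\le r/32$ cells. Hence at most $r/16$ estimates per layer are wrong.

A layer costs $O(r/t+p^2)=O(r/t)$ queries, since $p^2t\le\sqrt\alpha\le r$. Summing over the scales gives $O(k\log(2n/k)/t)=O(I)$ queries.

\medskip\noindent\textsf{The last $16d$ errors.}
We use the cheaper of two methods.

The first method queries the $O(\Gamma)$ cells of Lemma~\ref{lem:code}. Apply that lemma with $U=K\triangle K'$. For every $x$, in a majority of layers the cell $S$ of $x$ returns its exact count and has $c(S)=c_x$. A majority vote therefore recovers $c$.

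For the second method, let $\mu=\max\{n/k,\sqrt\alpha\}$, so that $n/d\le\mu^3$. Lemma~\ref{lem:random} gives a $(32d,1/32)$-expander with $192$ layers of at most $\lceil2^{69}d\mu\rceil$ cells. Cut every cell into as few pieces of size at most $\alpha$ as possible, and query the pieces. This takes
\[
O(d\mu+n/\alpha)=O(n/\alpha+k/\sqrt\alpha)=O(n/\alpha+I)
\]
queries and gives all cell sums exactly. Applying Lemma~\ref{lem:half} to this same expander with $r=16d,8d,\dots$ removes all errors.

Every step of the decoder takes time $\poly(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The lower bounds follow from Theorem~\ref{thm:lower}. We use that $I\ge k/\log2k$ always, and that $k\log n/\log k=O(I)$ when $k\le n^{1-\delta}$ for a constant $\delta>0$.

(i) Here $\Gamma\le d^2\log n\le k\log n/\log k$, which is $O(I)$ if $k\le n^{3/4}$. If $k>n^{3/4}$, then $n/\alpha\le k^{5/6}=O(I)$. Apply Theorem~\ref{thm:exist}.

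(ii) If $d\ge k^{1/3}$, then $\log n/\log2d=O(1)$ and $\Gamma=O(d^2)$. Otherwise $\Gamma=O(k^{2/3}\log k)=O(I)$. So $\Gamma=O(d^2+I)$, and Theorem~\ref{thm:exist} applies.

(iii) Theorem~\ref{thm:main}(a) uses $O(\Gamma+I)$ queries. In the first case $\Gamma=O(I)$. In the second case $\Gamma=O(d^2+I)$ and $d^2\le n/\alpha$, so (ii) applies.
\end{proof}

\section{Discussion of results and open directions}\label{sec:future}

The ideal result would be an explicit construction with $O(m^*)$ queries for all parameters. We fall short of it in two ways.

First, when $k=n^{o(1)}$ and $\alpha<\sqrt{k\log k}$, Theorems~\ref{thm:lower} and~\ref{thm:exist} can differ by a factor of up to
\[
\min\{\log2d,\ \log n/\log2d\}\le\sqrt{\log n}.
\]
For $\alpha=1$ this is the long-standing gap for superimposed codes, and we do not narrow it.

Second, our explicit bounds can exceed the existential one in two ranges. For $k>\sqrt{n\alpha}$, the term $n/\alpha$ carries a polylogarithmic factor. For $k=n^{1-o(1)}$, we have $\log n$ in place of $\log(2n/k)$, and Theorem~\ref{thm:main}(b) does not cover caps $\alpha=k^{o(1)}$. Both losses would disappear given explicit expanders with the parameters of Lemma~\ref{lem:random}.

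Finally, our gain is in the number of queries. The scheme of~\cite{KP} has a faster decoder, and for large caps it puts each element in fewer queries. It would be interesting to decode our sieve in nearly linear time.

\end{document}
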